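\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\1}{\mathds 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Frustrated antiferromagnets near saturation]{A Poincar\'e-type inequality for repulsive bosons and the magnetization of frustrated antiferromagnets near saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a many-body Poincar\'e-type inequality for repulsive bosons whose kinetic energy is a mixed derivative. It implies that, for every spin, the magnetization of the square-lattice $J_1$--$J_2$ antiferromagnet at $J_2=J_1/2$ leaves saturation as $(h_s-h)^{1/2}$, without the logarithm predicted by Jackeli and Zhitomirsky. On the face-centred cubic lattice we prove the order $(h_s-h)\log^2(h_s-h)$ that they predicted.
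\end{abstract}

\maketitle

\section{Introduction}

By the Poincar\'e inequality, a function on an interval of length $\ell$ with kinetic energy much smaller than $\ell^{-2}$ is almost constant. Two repulsive particles in such an interval cannot both be almost constant and avoid each other. Cutting a line into intervals of length comparable to $1/n$, one finds that a dilute one-dimensional gas of density $n$ has an energy per particle of order $n^2$.

We study the same question on $\Z^2$ for the kinetic energy
\begin{equation}\label{eq:mixed}
\sum_z|\partial_1\partial_2 f(z)|^2,\qquad \partial_jf(z)=f(z+e_j)-f(z).
\end{equation}
Its symbol behaves like $k_1^2k_2^2$ and vanishes on two crossing lines. The zero modes in a box are all the functions $f_1(x)+f_2(y)$, so particles in different rows, or in different columns, cost nothing. Moreover, all rectangles of a given area carry one-particle states of comparable energy, whatever their shape. Free fermions use all these shapes at once, and reach an energy per particle of order $n^2/\log^2n$. We show that repulsive bosons cannot do so: their energy per particle is of order $n^2$.

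The reason is a rigidity of symmetric wave functions. If $\Psi(z_1,z_2)$ is symmetric and vanishes on the diagonal, then a particle spread along a row and a particle spread along a column cannot cross without kinetic energy. Every box is thus occupied mostly by rows or mostly by columns, and it can be halved in one of the two directions at a small cost. The good direction varies with the position and the scale, and a state may superpose both possibilities. We select it by measuring a small fraction of the particles.

The kinetic energy \eqref{eq:mixed} is that of a magnon in the $J_1$--$J_2$ Heisenberg antiferromagnet at the point of maximal frustration $J_2=J_1/2$, just at the saturation field. The shape of the magnetization curve below this field has been debated since the 1990s, and our inequality determines its order. We also treat the face-centred cubic antiferromagnet, whose magnons are likewise soft along crossing lines, but for which the answer does contain logarithms.

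The next section states the inequality and its consequences for these two models.

\section{Main Results}

Throughout, $c$ and $C$ are positive constants which may change from line to line. They are absolute, except that they may depend on the spin in statements about spin systems.

\subsection{Poincar\'e-type inequality for the mixed derivative}
Let $Q_L=\{0,\dots,L-1\}^2$. Let $t$ be the operator on $\ell^2(Q_L)$ whose quadratic form is \eqref{eq:mixed}, with the sum restricted to the plaquettes contained in $Q_L$. Thus $t=(-\Delta)\otimes(-\Delta)$, where $\Delta$ is the discrete Neumann Laplacian in one variable. On the symmetric functions of $z_1,\dots,z_N\in Q_L$ we consider
\[
H_{N,L}=\sum_{i=1}^Nt_i+\sum_{i\ne j}v_{ij},\qquad v_{ij}=\1(z_i=z_j).
\]

\begin{theorem}[Poincar\'e-type inequality]\label{thm:P}
There are constants $c_0,C_0>0$ such that, if $L\ge C_0$ is a power of two and $N\ge C_0L$, then
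\begin{equation}\label{eq:P}
H_{N,L}\ge c_0\,N\min\{N/L^2,1\}^2 .
\end{equation}
\end{theorem}

\begin{remark}
The condition $N\ge C_0L$ is optimal up to the constant, since for $N\le L$ we obtain a zero mode by giving each particle its own row. The order of the right-hand side at low density is attained by the trial state of Section~\ref{sec:square}.
\end{remark}

\begin{remark}
The bound fails without Bose symmetry. For small $E$ and $L\to\infty$, the number of eigenvalues of $t$ below $E$ is of order $L^2\sqrt E\log(1/E)$. The Slater determinant of the lowest $N=nL^2$ eigenfunctions vanishes on the diagonal, and its energy is of order $Nn^2/\log^2n$.
\end{remark}

\subsection{Magnetization near saturation}
Fix $S\in\{\frac12,1,\frac32,\dots\}$ and place a spin $\bS_x$ of size $S$ at each site of $\T=(\Z/L\Z)^d$, with $L$ even. For $d=2$ let
\[
H^{\rm sq}_h=\sum_{|x-y|=1}\bS_x\cdot\bS_y+\frac12\sum_{|x-y|=\sqrt2}\bS_x\cdot\bS_y-h\sum_xS^z_x,
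\]
where each pair is counted once. For $d=3$ we regard $e_1,e_2,e_3$ as primitive vectors of the face-centred cubic lattice, write $x\sim y$ if $x-y$ is one of the twelve vectors $\pm e_i$, $\pm(e_i-e_j)$, and let
\[
H^{\rm fcc}_h=\sum_{x\sim y}\bS_x\cdot\bS_y-h\sum_xS^z_x .
\]
The saturation fields are $h_s=8S$ and $h_s=16S$, respectively. We denote by $m(h)$ any accumulation point, as $L\to\infty$, of the magnetization $|\T|^{-1}\sum_x\av{S^z_x}$ in ground states.

\begin{theorem}[Square lattice]\label{thm:sq}
For $H^{\rm sq}_h$, every spin $S$ and all sufficiently small $\mu>0$,
\[
c\sqrt\mu\le S-m(h_s-\mu)\le C\sqrt\mu .
\]
\end{theorem}

\begin{theorem}[Face-centred cubic lattice]\label{thm:fcc}
For $H^{\rm fcc}_h$, every spin $S$ and all sufficiently small $\mu>0$,
\[
c\,\mu\log^2\mu\le S-m(h_s-\mu)\le C\mu\log^2\mu .
\]
\end{theorem}

We do not identify the constants, and we make no claim about long-range order.

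\subsection{Remarks on previous results}
The description of an antiferromagnet near saturation as a dilute gas of magnons goes back to \cite{BB}. When the magnon dispersion has isolated nondegenerate minima, it leads to the usual dilute Bose gas, whose energy was bounded below in \cite{LY3,LY2}. When the lowest band is flat, exact localized magnon states produce a macroscopic jump of the magnetization \cite{SHSRS}. Lines of minima lie between these two cases.

For the square lattice at $J_2=J_1/2$, Yang and M\"utter \cite{YM} fitted a square root to data on small clusters. Honecker \cite{H} found a jump of order $1/L$ on periodic clusters and left the asymptotic form open. Fledderjohann and M\"utter \cite{FM} noted that this jump might signal an essential singularity. Jackeli and Zhitomirsky \cite{JZ} then summed the ladder diagrams and, with support from spin-wave theory, predicted
\begin{equation}\label{eq:JZ}
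S-m(h_s-\mu)\ \sim\ \mu^{(d-1)/2}\,|\log\mu|^{d-1}
\end{equation}
for both of our models. See \cite{HZWR} for a recent study of the square lattice in a field. We know of no earlier rigorous determination of either singularity.

Theorem~\ref{thm:fcc} proves the order \eqref{eq:JZ} for $d=3$, and Theorem~\ref{thm:sq} disproves it for $d=2$. Proposition~\ref{prop:ladder} shows that the ladder formula at zero total momentum gives an upper bound on the density for every dispersion. On the square lattice this upper bound is too large by a logarithm, because the virtual pairs responsible for it occupy rectangles of different shapes, which would have to cross.

Our method has several antecedents. Lower bounds by Neumann cells come from \cite{LY3}. Recursions over dyadic cubes were used for anyons in \cite{LS}, and for wave functions vanishing on the diagonal in \cite{LLN}. There the cubes are split isotropically and no symmetry of the wave function is needed in \cite{LLN}. Passing to subboxes while retaining control of the non-constant modes of the larger box is a technique of \cite{F} and, by means of a Poincar\'e inequality for subcubes, of \cite{CLN}. Lemma~\ref{lem:cut} is a dyadic variant of it for the mixed derivative. Tensor Haar bases are standard for mixed smoothness \cite{DTU}. Conditioning on measurements of a few particles is familiar from quantum de Finetti theorems \cite{BH}. The new steps are the crossing estimate of Lemma~\ref{lem:cross} and its use to select the cut in Lemma~\ref{lem:step}.

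We prove Theorem~\ref{thm:P} in Section~\ref{sec:P}, and Theorems~\ref{thm:sq} and~\ref{thm:fcc} in Section~\ref{sec:spin}. The two bounds needed for Theorem~\ref{thm:fcc} are derived in the appendices.

\section{Poincar\'e-type Inequality}\label{sec:P}

We replace $H_{N,L}$ by an auxiliary operator which can be transported from a box to its two halves. In this section we fix
\[
\alpha=1.99,\qquad\beta=1.01,\qquad\kappa=\alpha-\beta=0.98 .
\]

\subsection{Haar weights}
Let $A$ be a power of two. We identify functions on $\{0,\dots,A-1\}$ with step functions on $[0,1)$, and use the norm of $L^2([0,1))$. A dyadic interval $I$ has \emph{frequency} $\xi=1/|I|$. We put $\varphi_I=\sqrt\xi\,\1_I$, and for $\xi\le A/2$ we let $h_I$ be the normalized Haar function of $I$. Let $P$ project onto the constants and $D_\xi$ onto the Haar functions of frequency $\xi$. Set
\[
\Omega_U=\sum_{\xi\le U}\xi^\beta D_\xi,\qquad\Omega=\Omega_\infty .
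\]
Sums over frequencies always run over powers of two. For a step function $f$ with values in a Hilbert space, its means over $I$ and over $[0,1)$ satisfy
\begin{equation}\label{eq:sob}
\|\av f_I-\av f_{[0,1)}\|^2\le\Big(\sum_{\xi'<\xi}\sqrt{\xi'}\,\|D_{\xi'}f\|\Big)^2\le C\av{f,\Omega_\xi f},
\end{equation}
since $\beta>1$. In particular $\sup\|f\|^2\le C\av{f,(P+\Omega)f}$.

A \emph{box} $Q$ consists of $A\times B$ sites, with $A,B$ powers of two, and is identified with the unit square. We write $z=(x,y)$. Intervals $I$ and frequencies $\xi$ refer to $x$, while $J$ and $\eta$ refer to $y$. In $X\otimes Y$ the two factors act on $x$ and on $y$; subscripts $1,2,i,j$ label particles. For a two-particle function we write
\[
\Psi[\chi,\chi']=\iint\chi(z_1)\chi'(z_2)\Psi(z_1,z_2),\qquad
\|\Psi\|^2_{\rm diag}=\int|\Psi(z,z)|^2=AB\,\av{\Psi,v\Psi}.
\]
If $\chi$ runs over a real orthonormal basis of the step functions on $I\times J$, then
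\begin{equation}\label{eq:trace}
\int_{I\times J}s(z)\Psi(z,z)\,dz=\sum_\chi\Psi[\chi,s\chi]
\end{equation}
for every step function $s$. We will always use the tensor product of the local Haar bases $\{\varphi_I\}\cup\{h_{I'}:I'\subset I\}$ and $\{\varphi_J\}\cup\{h_{J'}:J'\subset J\}$.

Fix a power of two $\delta\le1$. The \emph{size} of $Q$ is $M=\delta AB$, and we only consider $M\ge1$. Put
\[
R=M^{1.4},\qquad \tau=(R/M)^\alpha=M^{0.796},\qquad W=M^{0.9},\qquad U=M^{0.06},\qquad\theta=M^{-0.01}.
\]
Let $\Lambda\ge8$ and $K\ge1$ be constants to be chosen. With $\omega(\xi)=(\min\{\xi,R\}/M)^\alpha$, define the one-body operators
\begin{align*}
w&=\sum_\xi\omega(\xi)\,D_\xi\otimes P+\sum_\eta\omega(\eta)\,P\otimes D_\eta
+\Lambda\sum_{\xi,\eta}\Big(\frac{\xi\eta}M\Big)^\alpha(3-\xi^{-\kappa}-\eta^{-\kappa})\,D_\xi\otimes D_\eta,\\
\bar w&=\min\{1+w,W\}.
\end{align*}
The three sums in $w$ weigh the column modes, the row modes and the remaining non-constant modes. Beyond frequency $R$ the first two weights stop growing, and pair terms take over. Let $q^x_\xi$ be the two-body operator with quadratic form $\|(D_\xi)_{x_1}(D_\xi)_{x_2}\Psi\|^2_{\rm diag}$, define $q^y_\eta$ in the same way, and set
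\[
u=\delta^{-2}v+\frac1{KM}\Big(\sum_{\xi>R}\xi^{\beta-1}q^x_\xi+\sum_{\eta>R}\eta^{\beta-1}q^y_\eta\Big).
\]
Finally, on symmetric $N$-particle functions, let
\[
\cW_N=\sum_iw_i+\sum_{i\ne j}u_{ij},\qquad\cZ_N=\sum_{i\ne j}\bar w_iw_j,\qquad F_Q(N)=\inf\operatorname{spec}\cW_N .
\]
Since $w,u\ge0$, taking reduced density matrices shows that $F_Q(N)/N$ is nonnegative and nondecreasing in $N$.

\begin{proposition}\label{prop:main}
There are absolute constants $\Lambda,K,M_0,\lambda_0>0$ such that, for every $\delta$, every box of size $M\ge M_0$ and every $N$,
\[
F_Q(N)\ge\tfrac12\lambda_0N-\lambda_0KM .
\]
\end{proposition}

The constants in the next four lemmas do not depend on $\delta$, on $K$, or on the box.

\subsection{Cutting a box}
Let $G=\sum_{\xi\le R}(\xi/M)^\alpha D_\xi$, acting on either variable, and define
\[
e^x=\big(3P-\tfrac\Lambda2\Omega_U\big)\otimes G,\qquad e^y=G\otimes\big(3P-\tfrac\Lambda2\Omega_U\big).
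\]
The operator $e^x$ is the cost of halving the $x$-interval. Row modes pay for this cut, while modes which vary along their row release some weight.

\begin{lemma}[Localization]\label{lem:cut}
Let $M\ge2$, and suppose that $F_{Q'}(n)\ge\lambda n-b/2$ for all $n$ and all boxes $Q'$ of size $M/2$. If $A\ge2$, then on symmetric $n$-particle functions on $Q$,
\begin{equation}\label{eq:cut}
\lambda n-b\le\cW_n+\frac{CM^{-0.17}}{KM}\,\cZ_n+\sum_{i=1}^ne^x_i .
\end{equation}
If $B\ge2$, the same holds with $e^y$.
\end{lemma}

\begin{proof}
Halve the $x$-interval. Let $w'$ be the direct sum of the weights of the two halves, and let $u'$ act by the corresponding pair terms when both particles are in the same half, and by zero otherwise. Decomposing according to which particles lie in which half gives
\[
\sum_iw'_i+\sum_{i\ne j}u'_{ij}\ge\lambda n-b .
\]

For the halves, the constants in $x$ form the range of $P+D_1$, and a frequency $\xi\ge2$ becomes $\xi/2$. The size becomes $M/2$, and $\tau$ decreases. Hence $w'$ is diagonal in the same decomposition as $w$, and we compare eigenvalues.
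\begin{itemize}
\item On $P\otimes P$, on $D_\xi\otimes P$, and on $P\otimes D_\eta$ with $\eta>R$, we have $w'\le w$.
\item On $P\otimes D_\eta$ with $\eta\le R$, we have $w'-w\le3(\eta/M)^\alpha$.
\item On $D_1\otimes D_\eta$, we have $w-w'\ge(\Lambda-4)(\eta/M)^\alpha\ge\frac\Lambda2(\eta/M)^\alpha$.
\item On $D_\xi\otimes D_\eta$ with $\xi\ge2$, we have $w-w'=\Lambda(2^\kappa-1)\xi^\beta(\eta/M)^\alpha\ge\frac\Lambda2\xi^\beta(\eta/M)^\alpha$.
\end{itemize}
Thus $w'\le w+e^x$.

Next, $M^{-1}\|\Psi\|^2_{\rm diag}=\delta^{-1}\av{\Psi,v\Psi}$ is additive over the halves. The projections $D_\eta$ in $y$, and $D_\xi$ in $x$ with $\xi\ge2$, commute with restriction to a half. So every term of $u'$ is bounded by the corresponding term of $u$, except for the new terms, whose frequency in $Q$ lies in $(R/4,R]$. Consider such an $\eta$, and expand in the $h_J$ of frequency $\eta$, which have disjoint supports and satisfy $h_J^2=\eta\1_J$. By \eqref{eq:sob} in the variable $x_1$,
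\[
q^y_\eta\le C\eta\,\big((P+\Omega)\otimes D_\eta\big)_1(1\otimes D_\eta)_2\le C\eta\,(M/\eta)^{2\alpha}\,w_1\bar w_2 ,
\]
where we used $(\eta/M)^\alpha\le\tau\le W$. Hence $\eta^{\beta-1}q^y_\eta\le CR^\beta\tau^{-2}w_1\bar w_2$, and $R^\beta\tau^{-2}=M^{-0.178}$. The new terms in $x$ are treated alike, and there are at most four new terms in all.
\end{proof}

\subsection{Rows against columns}
Define
\[
f^x=G\otimes(P+\Omega_U),\qquad f^y=(P+\Omega_U)\otimes G .
\]
Then $0\le f^x,f^y\le\tau U^\beta\le M^{0.86}$ and $e^x\le3f^y$. The next lemma says that if one particle looks like a column, as detected by $f^x$, then the cut in $x$ is cheap for another particle. This is where Bose symmetry is decisive.

\begin{lemma}[Crossing estimate]\label{lem:cross}
There is an absolute constant $\Lambda\ge8$ such that, in every symmetric two-particle state $\Psi$,
\[
\av{f^x_1e^x_2+f^y_1e^y_2}\le CM^{-0.05}\av{\bar w_1w_2}+CM^{0.8}\delta^{-2}\av v .
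\]
\end{lemma}

\begin{proof}
For intervals $I,J$ of frequencies $\xi,\eta\le R$ which carry Haar functions, let
\[
\Psi_{IJ}(y_1,x_2)=\iint h_I(x_1)h_J(y_2)\Psi\,dx_1dy_2 .
\]
For operators $X,Y$ in one variable put
\[
\Gamma(X,Y)=\av{G_{x_1}X_{y_1}Y_{x_2}G_{y_2}}=\sum_{I,J}\Big(\frac{\xi\eta}{M^2}\Big)^\alpha\av{\Psi_{IJ},(X\otimes Y)\Psi_{IJ}},
\]
and let $\Sigma_U=\Gamma(P,\Omega_U)+\Gamma(\Omega_U,P)+\Gamma(\Omega_U,\Omega_U)$. Exchanging the particles in the second term, we find
\begin{equation}\label{eq:expand}
\av{f^x_1e^x_2+f^y_1e^y_2}\le6\,\Gamma(P,P)-(\tfrac\Lambda2-3)\Sigma_U .
\end{equation}

\noindent{\bf Step 1:} We evaluate the amplitude of a crossing. The mean of $\Psi_{IJ}$ over $J\times I$ is
\[
\gamma_{IJ}=\sqrt{\xi\eta}\;\Psi[h_I\otimes\varphi_J,\ \varphi_I\otimes h_J].
\]
Apply \eqref{eq:trace} with $s=h_I\otimes h_J$, and call the left-hand side $d_{IJ}$. Multiplication by $h_I/\sqrt\xi$ exchanges $\varphi_I$ and $h_I$, and maps $h_{I'}$ to $\pm h_{I'}$ for $I'\subsetneq I$. The terms $\chi=h_I\otimes\varphi_J$ and $\chi=\varphi_I\otimes h_J$ are both equal to $\gamma_{IJ}$, by the symmetry of $\Psi$. (For fermions they would cancel.)

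In every other term, one of the two unit vectors $\chi$ and $s\chi/\sqrt{\xi\eta}$ is $\pm h_{I'}\otimes h_{J'}$ with $I'\subset I$, $J'\subset J$, and the other is supported in $I\times J$. Each pair $(I',J')$ arises at most twice. Let $\pi_{I'J'}$ project onto $h_{I'}\otimes h_{J'}$. There are $\xi'\eta'/(\xi\eta)$ pairs with frequencies $\xi',\eta'$, so the Cauchy--Schwarz inequality and $\beta>1$ give
\begin{equation}\label{eq:gamma}
|\gamma_{IJ}|^2\le C|d_{IJ}|^2+C\sum_{I'\subset I,\,J'\subset J}\Big(\frac{\xi'\eta'}{\xi\eta}\Big)^\beta\big\langle(\pi_{I'J'})_1(\xi\eta\,\1_{I\times J})_2\big\rangle .
\end{equation}

\noindent{\bf Step 2:} We sum \eqref{eq:gamma}. First we claim that
\begin{equation}\label{eq:partner}
\xi\eta\,\1_{I\times J}\le CM^{1.9}\,\bar w .
\end{equation}
It suffices to check this on each member of an orthogonal decomposition into five subspaces invariant under $w$. On the constants, the column modes and the row modes, the quadratic form of the left-hand side is at most $R$. Split the remaining modes according to whether $1+w\le W$. Where this holds, \eqref{eq:sob} in both variables bounds the form by $C\,\Omega\otimes\Omega\le CM^\beta(1+w)=CM^\beta\bar w$. Where it fails, the form is at most $R^2=M^{1.9}W=M^{1.9}\bar w$. This proves \eqref{eq:partner}.

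Given $I',J'$ and $\xi\le\xi'$, $\eta\le\eta'$, there is only one choice of $I,J$. Also $\sum_{\xi\le\xi',\eta\le\eta'}(\xi\eta)^\kappa\le C(\xi'\eta')^\kappa$. After multiplication by $(\xi\eta/M^2)^\alpha$, the last terms of \eqref{eq:gamma} therefore add up to at most $CM^{1.9-\alpha}\av{w_1\bar w_2}$.

For the first terms, Bessel's inequality gives $\sum|d_{IJ}|^2\le M\delta^{-1}\av v$. Since $\xi\eta/M^2$ is at most $M^{0.8}$ and at most $(M\delta)^{-1}$, we have $(\xi\eta/M^2)^\alpha\le M^{-0.2}\delta^{-1}$.

Finally, \eqref{eq:sob} in both variables compares $\gamma_{IJ}$ with the mean of $\Psi_{IJ}$ over the whole square. We obtain
\begin{equation}\label{eq:PP}
\Gamma(P,P)\le C_1\Sigma_R+CM^{-0.09}\av{\bar w_1w_2}+CM^{0.8}\delta^{-2}\av v,
\end{equation}
where $C_1$ does not depend on $\Lambda$.

\noindent{\bf Step 3:} We replace $\Sigma_R$ by $\Sigma_U$. The difference is the expectation of an operator which is diagonal in the frequencies $(\xi_1,\eta_1)$, $(\xi_2,\eta_2)$ of the two particles. Here we assign the frequency $1$ to $P$. On its support all four frequencies are at most $R$, and $\eta_1\xi_2>U$. With $s_i=(\xi_i\eta_i/M)^\alpha\le w_i$, its eigenvalue is $s_1s_2(\eta_1\xi_2)^{-\kappa}$.

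Say $s_1\le s_2$. If $s_1\le W$, the eigenvalue is at most $U^{-\kappa}\bar w_1w_2$. If $s_1>W$, then $\bar w_1=W$ and
\[
s_1(\eta_1\xi_2)^{-\kappa}\le\sqrt{s_1s_2}\,(\eta_1\xi_2)^{-\kappa}\le\tau R^{\alpha-2\kappa}=M^{0.838}\le M^{-0.05}\,\bar w_1 .
\]
Hence $\Sigma_R\le\Sigma_U+2M^{-0.05}\av{\bar w_1w_2}$. We insert this and \eqref{eq:PP} into \eqref{eq:expand}, and choose $\Lambda=12C_1+8$.
\end{proof}

From now on $\Lambda$ has this value.

\subsection{Induction on the size}

\begin{lemma}[Choice of the cut]\label{lem:step}
Let $M$ exceed a sufficiently large absolute constant, and let $0\le\lambda\le\lambda_0\le1$. Suppose that $F_{Q'}(n)\ge\lambda n-\lambda_0KM/2$ for all $n$ and all boxes $Q'$ of size $M/2$. Then every box of size $M$ satisfies
\[
F_Q(N)\ge(\lambda-C\theta)N-\lambda_0KM\qquad\text{for all }N .
\]
\end{lemma}

\begin{proof}
Assume first that $KM\le N\le2KM/\theta$, and let $r=\lceil\theta N\rceil$. Then $r\le2\theta N$ and $N-2r\ge N/2$.

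For a one-body operator $0\le p\le1$, let $X_k=\prod_{i\le k}(1-p_i)$ and $X_0=1$. We have
\begin{equation}\label{eq:unity}
1=\sum_{k=1}^rX_{k-1}p_k+X_r .
\end{equation}
In a symmetric state of $n\ge r+2$ particles, and for any one-body operator $b\ge0$,
\begin{equation}\label{eq:sample}
\av{X_r\,p_{n-1}b_n}\le r^{-1}\av{b_n}.
\end{equation}
Indeed, for each $k\le r$ the left-hand side is at most $\av{X_{k-1}p_{n-1}b_n}=\av{X_{k-1}p_kb_n}$, and we sum over $k$ using \eqref{eq:unity}.

\noindent{\bf Step 1:} We show that, on symmetric functions of $n=N-r$ particles,
\begin{equation}\label{eq:step1}
\lambda N-\lambda_0KM-C\theta N\le(1+C\theta)\cW_n+\frac{CM^{-0.04}}{KM}\cZ_n .
\end{equation}
If $A=1$ then $e^y=0$, and if $B=1$ then $e^x=0$. In both cases \eqref{eq:step1} follows from Lemma~\ref{lem:cut}.

Otherwise, let $p^x=f^x/(\theta^2KM)$, $p^y=f^y/(\theta^2KM)$ and $p=p^x+p^y$. Then $p\le2M^{-0.12}\le1$. Apply Lemma~\ref{lem:cut} to the last $n-r$ particles. Multiply its $x$-version by $X_{k-1}p^x_k$ and by $X_r$, and its $y$-version by $X_{k-1}p^y_k$. These factors are nonnegative and act on the first $r$ particles only. Summing by \eqref{eq:unity}, we obtain in any symmetric state
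\begin{align*}
\lambda(n-r)-\lambda_0KM\le{}&\av{\cW_n}+\frac{CM^{-0.17}}{KM}\av{\cZ_n}+(n-r)\av{X_re^x_n}\\
&+(n-r)\sum_{k=1}^r\av{X_{k-1}(p^x_ke^x_n+p^y_ke^y_n)} .
\end{align*}
Since $e^x\le3\theta^2KM\,p$, the bound \eqref{eq:sample} with $b=1$ shows that the third term is at most $3\theta^2KMn/r\le3\theta N$.

The vector $X_{k-1}^{1/2}\Psi$ is symmetric in the particles $k$ and $n$, so Lemma~\ref{lem:cross} applies to each summand of the last term. We then use $X_{k-1}\le1$ and $nr\le C\theta n(n-1)$. The last term is thus at most
\[
\frac C{\theta KM}\Big(M^{-0.05}\av{\cZ_n}+M^{0.8}\av{\cW_n}\Big).
\]
As $M^{-0.2}/\theta\le\theta$ and $n-r\ge N-4\theta N$, this proves \eqref{eq:step1}.

\noindent{\bf Step 2:} We remove $\cZ_n$ by a second sample. Take now $p=\bar w/N$, which is at most $1$ because $W\le M\le N$. In a symmetric $N$-particle state, apply \eqref{eq:step1} to the last $N-r$ particles and multiply by $X_r$. By \eqref{eq:sample} with $b=w$, the term containing $\cZ$ contributes at most
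\[
\frac{CM^{-0.04}}{KM}N^3\av{X_r\,p_{N-1}w_N}\le\frac{CM^{-0.04}N}{\theta KM}\av{\cW_N}\le C\theta\av{\cW_N}.
\]
The left-hand side of \eqref{eq:step1} is at most $N$, and
\[
N\big(1-\av{X_r}\big)\le Nr\av{p_1}\le2\theta\big(N+\av{\cW_N}\big).
\]
It follows that $\lambda N-\lambda_0KM\le(1+C\theta)\av{\cW_N}+C\theta N$. This gives the claim when $\av{\cW_N}\le N$, and otherwise there is nothing to prove.

\noindent{\bf Step 3:} For $N<KM$ the claimed lower bound is negative or zero. For $N\ge N_1=\lceil KM/\theta\rceil$, monotonicity gives $F_Q(N)/N\ge F_Q(N_1)/N_1\ge\lambda-C\theta-\theta$.
\end{proof}

To start the induction we need a slope $\lambda_0$ which does not depend on the initial size. This is possible because $K$ may be large.

\begin{lemma}[Initial size]\label{lem:start}
There is an absolute constant $\lambda_0\in(0,1]$ such that $F_Q(N)\ge\lambda_0(N-KM)$ for all $N$ whenever $K\ge32R^2$.
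\end{lemma}

\begin{proof}
Let $\Pi=(P+\sum_{\xi\le R}D_\xi)\otimes(P+\sum_{\eta\le R}D_\eta)$. This operator averages over the cells of a grid with $\nu\le4R^2$ cells, and $1-\Pi\le w$.

Apply \eqref{eq:trace} with $s=1$ in each cell, and use inclusion--exclusion. We find that $(\Pi_1\Pi_2\Psi)(z,z)$ is the cell average of the restriction to the diagonal of
\[
\Big(1-\sum_{\xi>R}(D_\xi)_{x_1}(D_\xi)_{x_2}\Big)\Big(1-\sum_{\eta>R}(D_\eta)_{y_1}(D_\eta)_{y_2}\Big)\Psi .
\]
The mixed terms satisfy $\|(D_\xi\otimes D_\eta)_1(D_\xi\otimes D_\eta)_2\Psi\|^2_{\rm diag}\le\xi\eta\,\av{(D_\xi\otimes D_\eta)_1}$. Moreover $(\xi\eta)^\beta\le(\xi\eta/M)^\alpha$ for $\xi,\eta>R$, and $AB\le KM\delta^{-2}$. The Cauchy--Schwarz inequality with weights $\xi^{\beta-1}$ and $\eta^{\beta-1}$ now gives
\[
\|\Pi_1\Pi_2\Psi\|^2_{\rm diag}\le CKM\av u+C\av{w_1}.
\]

Sum this over ordered pairs in an $N$-particle state. Let $N_a$ count the particles in the normalized indicator function of the cell $a$. The left-hand side becomes
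\[
\nu\sum_a\av{N_a(N_a-1)}\ge\Big\langle\sum_aN_a\Big\rangle^2-\nu N,
\]
and $\av{\sum_aN_a}\ge N-\av{\cW_N}$. If $N\ge KM\ge8\nu$ and $\av{\cW_N}\le N/2$, we conclude that $N^2/8\le CN\av{\cW_N}$. So $F_Q(N)\ge\lambda_0N$ for $N\ge KM$. For smaller $N$ the claim is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $\lambda_0$ from Lemma~\ref{lem:start}. Choose a power of two $M_0$ so large that Lemma~\ref{lem:step} applies for $M\ge M_0$ and its constant satisfies $C\sum_{k\ge1}(2^kM_0)^{-0.01}\le\lambda_0/2$. Then put $K=32M_0^{2.8}$. Lemma~\ref{lem:start} gives the bound with slope $\lambda_0$ for all boxes of size $M_0$. Repeated use of Lemma~\ref{lem:step} lowers the slope by at most $\lambda_0/2$ in total.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:P}}
Let $Q=Q_L$, and let $\delta$ be the largest power of two not exceeding $\min\{N/L^2,1\}/(8K)$. Then $\delta L\ge C_0/(16K)$. For large $C_0$ we thus have $M=\delta L^2\ge M_0$ and $R\ge L$, so that $u=\delta^{-2}v$. We also have $\omega(\xi)\le(\delta L)^{-\alpha}\le\lambda_0/8$ for all $\xi$.

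The Poincar\'e inequality on intervals of $L/\xi$ sites gives $D_\xi\le C(L/\xi)^2(-\Delta)$. Apply this to the spectral component of a function where $-\Delta\le(\xi/L)^2$, and use $D_\xi\le1$ on the other component. This yields $D_\xi\le C\min\{1,(L/\xi)^2(-\Delta)\}$. Since $0<\alpha<2$, summation gives
\[
\sum_\xi(\xi/L)^\alpha D_\xi\le C(-\Delta)^{\alpha/2}.
\]
Taking the tensor product of this inequality with itself, we obtain
\[
w\le\lambda_0/8+C(\delta^{-2}t)^{\alpha/2}\le\lambda_0/4+C\delta^{-2}t .
\]
By Proposition~\ref{prop:main},
\[
C\delta^{-2}H_{N,L}\ge\tfrac14\lambda_0N-\lambda_0K\delta L^2\ge\tfrac18\lambda_0N,
\]
which is \eqref{eq:P}.\qed

\section{Proofs of Theorems~\ref{thm:sq} and~\ref{thm:fcc}}\label{sec:spin}

\subsection{Reduction to bosons}
A \emph{cluster} $\cC$ is a plaquette for $d=2$, and a tetrahedron $x\pm\{0,e_1,e_2,e_3\}$ for $d=3$. Each site lies in four clusters for $d=2$ and in eight for $d=3$. With $\bS_\cC=\sum_{x\in\cC}\bS_x$, the exchange energy of either model is $\frac14\sum_\cC\bS_\cC^2$ plus a constant.

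Let $n_x=S-S^z_x$, $n_\cC=\sum_{x\in\cC}n_x$ and $\cN=\sum_xn_x$. Then
\[
\bS_\cC^2=S^-_\cC S^+_\cC+n_\cC(n_\cC-1)-8Sn_\cC+4S(4S+1).
\]
At the field $h=h_s-\mu$ the Hamiltonian therefore equals, up to an additive constant, $H_0-\mu\cN$ with
\[
H_0=\frac14\sum_\cC\big(S^-_\cC S^+_\cC+n_\cC(n_\cC-1)\big)\ge0 .
\]
We use the standard fact that the ground state energy per site has a thermodynamic limit, and write
\[
p(\mu)=-\lim_{L\to\infty}|\T|^{-1}\inf\operatorname{spec}(H_0-\mu\cN).
\]
We have $p(0)=0$ and $p\ge0$. Using a ground state at $\mu$ as a trial state at $0$ and at $2\mu$ gives
\begin{equation}\label{eq:convex}
p(\mu)/\mu\le S-m(h_s-\mu)\le p(2\mu)/\mu .
\end{equation}

In the Holstein--Primakoff representation \cite{HP}, the spin space is the subspace $\{n_x\le2S\text{ for all }x\}$ of the bosonic Fock space, and $S^+_x=\sqrt{2S-n_x}\,a_x$. Define
\[
T=\sum_\cC a_\cC^*a_\cC,\qquad a_\cC=\sum_{x\in\cC}a_x,\qquad V=\sum_xn_x(n_x-1).
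\]
Because $(\sqrt{2S}-\sqrt{2S-n})^2\le n$ for $0\le n\le2S$, every $\Psi$ in the spin space satisfies $\|(S^+_x-\sqrt{2S}\,a_x)\Psi\|^2\le\av{n_x(n_x-1)}$. Consequently
\begin{equation}\label{eq:HP}
\av{H_0}\ge c\,\av{T+V}.
\end{equation}
If no cluster ever contains two particles in the state $\Psi$, then
\begin{equation}\label{eq:HPup}
\av{H_0}=\tfrac S2\av T .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sq}}\label{sec:square}
Multiplication of one-particle functions by $(-1)^{x+y}$ turns the sum over a plaquette into $\pm\partial_1\partial_2$. After dropping the plaquettes which wrap around the torus, we have $T+V\ge H_{N,L}$ on the $N$-particle sector. Let $L$ be a large power of two and $\mu$ small. By \eqref{eq:HP} and Theorem~\ref{thm:P},
\[
H_0-\mu N\ge cN\min\{N/L^2,1\}^2-\mu N\ge-C\mu^{3/2}L^2
\]
for $N\ge C_0L$. For $N<C_0L$ the left-hand side is at least $-C_0\mu L$. Hence $p(\mu)\le C\mu^{3/2}$.

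For the converse, let $L$ be a multiple of $2\ell$. For each $x_0\in\ell\Z$ and $y_0\in2\Z$ in the torus, put one magnon in the orbital proportional to
\[
(-1)^x\sin\big(\pi(x-x_0)/\ell\big)\,\1(x_0<x<x_0+\ell)\,\1(y=y_0).
\]
No plaquette meets two of these supports, and each magnon contributes at most $2\pi^2/\ell^2$ to $\av T$. By \eqref{eq:HPup}, $p(\mu)\ge(\mu-\pi^2S/\ell^2)/(2\ell)$. The choice $\ell=\lceil\pi\sqrt{2S/\mu}\,\rceil$ gives $p(\mu)\ge c\mu^{3/2}$. The theorem follows from \eqref{eq:convex}.\qed

\subsection{Proof of Theorem~\ref{thm:fcc}}
Now $T$ has the dispersion $\varepsilon(k)=2|\sigma(k)|^2$, where
\[
\sigma(k)=(1+e^{ik_1})+e^{ik_2}(1+e^{i(k_3-k_2)}).
\]
For uniformly distributed $k$, the variables $k_1$, $k_2$ and $k_3-k_2$ are independent. The moduli $r_1,r_2$ of the two brackets have the density $\frac2\pi(4-r^2)^{-1/2}$ on $(0,2)$. The event $|\sigma|\le s$ requires $|r_1-r_2|\le s$, and it confines $k_2$ to an arc of length at most $C\min\{1,s/r_1\}$. For $s\le1/2$ its probability is therefore at most
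\[
C\int_0^2\frac1{\sqrt{2-r}}\,\frac s{\sqrt{2-r+s}}\,\min\{1,s/r\}\,dr\le Cs^2\log(1/s).
\]
It follows that $\int(\varepsilon(k)+E)^{-1}dk\le C\log^2E$ for small $E$. By \eqref{eq:HP} and Proposition~\ref{prop:ladder} with $E=C\mu$, we obtain $p(\mu)\le C\mu^2\log^2\mu$.

Conversely, \eqref{eq:HPup} and Proposition~\ref{prop:trial} give $p(\mu)\ge\mu n-Cn^2/\log^2n$ for all small $n$. Taking $n=c\mu\log^2\mu$ with small $c$ yields $p(\mu)\ge c\mu^2\log^2\mu$. We conclude by \eqref{eq:convex}.\qed

\appendix

\section{A Lower Bound for an Arbitrary Dispersion}

\begin{proposition}\label{prop:ladder}
Let $\T$ be a finite torus of any dimension, and let $\varepsilon$ be a function on its dual with $\min\varepsilon=0$. Put $T=\sum_k\varepsilon(k)a_k^*a_k$ and $g(E)=|\T|^{-1}\sum_k(\varepsilon(k)+E)^{-1}$. Then, with absolute constants and for all $E>0$,
\[
T+V\ge cE\,\cN-CE^2\big(1+g(E)\big)|\T| .
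\]
\end{proposition}

\begin{proof}
For $j\ge0$ let $\Pi_j=\1(\varepsilon\le2^jE)$ and $\rho_j=|\T|^{-1}\operatorname{Tr}\Pi_j$. Then $\sum_j2^{-j}\rho_j\le4Eg(E)$. Let $b_{j,x}=a(\Pi_j\delta_x)$ and $d_{j,x}=b_{j,x}-b_{j-1,x}$. We have $[b_{j,x},b_{j,x}^*]=\rho_j$ and
\begin{equation}\label{eq:tele}
b_{0,x}^2=a_x^2-\sum_{j\ge1}(b_{j,x}+b_{j-1,x})\,d_{j,x}.
\end{equation}

Let $\Theta_x$ be the partial isometry in the polar decomposition of $b_{0,x}^2$. It lowers the occupation of the mode $\Pi_0\delta_x$ by two and acts trivially on all orthogonal modes. Since $\sqrt{l(l-1)}\ge l-1$ for integers $l\ge0$,
\[
\Theta_x^*b_{0,x}^2\ge b_{0,x}^*b_{0,x}-\rho_0 .
\]
Let $\Psi$ be a normalized $N$-particle state. We have
\[
\|b_{j,x}\Theta_x\Psi\|\le\|b_{0,x}\Psi\|+\|(b_{j,x}-b_{0,x})\Psi\|,
\]
and hence $\sum_x\|b_{j,x}^*\Theta_x\Psi\|^2\le\rho_j|\T|+2N$. Also $\sum_x\|d_{j,x}\Psi\|^2\le2^{1-j}T_j/E$, where $T_j$ is the part of $\av T$ carried by $\Pi_j-\Pi_{j-1}$.

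Apply \eqref{eq:tele} to $\Psi$, take the inner product with $\Theta_x\Psi$, and sum over $x$. Using $\sum_x\|b_{0,x}\Psi\|^2\ge N-\av T/E$, we get
\begin{align*}
N-\frac{\av T}E-\rho_0|\T|&\le\sqrt{\av V|\T|}+C\sum_{j\ge1}\sqrt{2^{-j}T_j/E}\,\sqrt{\rho_j|\T|+N}\\
&\le\sqrt{\av V|\T|}+C\sqrt{\av T/E}\,\sqrt{Eg(E)|\T|+N}.
\end{align*}
By Young's inequality, $N\le C\av{T+V}/E+CE(1+g(E))|\T|$.
\end{proof}

\section{A Trial State on the Face-Centred Cubic Lattice}

We use a product of pair factors, as introduced by Jastrow \cite{J}. The pair factor averages over boxes of all shapes.

\begin{proposition}\label{prop:trial}
Let $d=3$, let $n>0$ be sufficiently small, and let $L$ be even and sufficiently large. There is a symmetric state of $N=\lfloor nL^3\rfloor$ particles in which no cluster contains two particles and $\av T\le CNn/\log^2n$.
\end{proposition}

\begin{proof}
Multiply one-particle functions by $(-1)^{x_1+x_2}$, and then use coordinates in the lattice basis $e_1,e_2,e_3-e_1-e_2$. The sum of $\phi$ over the tetrahedron $x+\{0,e_1,e_2,e_3\}$ becomes $\pm(\partial_1\partial_2\phi(x)+\partial_3\phi(x+e_1+e_2))$. The tetrahedra of the other orientation contribute the same quadratic form. So the one-particle energy is at most $4\sum_x\mathcal D\phi(x)$, where
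\[
\mathcal D\phi=|\partial_1\partial_2\phi|^2+|\partial_3\phi|^2 .
\]
In these coordinates, two sites of one cluster are at $\ell^\infty$-distance at most $1$.

Fix an even Lipschitz function $0\le\chi\le1$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For an integer $b\ge1$ let
\[
f=1-\frac1{b^2}\sum_{i,j=1}^b\phi_{ij},\qquad\phi_{ij}(x)=\chi(2^{-i}x_1)\,\chi(2^{-j}x_2)\,\chi(2^{-i-j}x_3).
\]
Then $0\le f\le1$, $f=0$ for $|x|_\infty\le1$, and $f=1$ for $|x|_\infty>\ell:=2\cdot4^b$.

Both $\partial_1\partial_2\phi_{ij}$ and $\partial_3\phi_{ij}$ are bounded by $C2^{-i-j}$ and supported in a box with sides of order $2^i,2^j,2^{i+j}$. Their inner products with the corresponding derivatives of $\phi_{i'j'}$ are thus at most $C2^{-(|i-i'|+|j-j'|)/2}$ in absolute value. Hence $\sum_x\mathcal Df(x)\le Cb^{-2}$.

Denote the particle positions by $z_1,\dots,z_N$. Let $\Psi_N=\prod_{i<j}f(z_i-z_j)$ and $Z_N=\|\Psi_N\|^2$. Choose $b$ so that $\frac14n^{-1/12}\le\ell\le n^{-1/12}$. For fixed positions of the other particles, the product of the factors involving one given particle equals $1$ on at least half of the torus. Therefore $Z_N\ge\frac12L^3Z_{N-1}$. For the same reason, under $\Psi_{N-1}^2/Z_{N-1}$ the conditional probability that a given particle is at a given site is at most $2L^{-3}$.

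For $\Phi(x)=\prod_{j\ge2}f(x-z_j)$ we distinguish whether at most one, or at least two, of the $z_j$ are near $x$. This gives
\[
\mathcal D\Phi(x)\le\sum_j\mathcal Df(x-z_j)+C\sum_{j\ne k}\1\big(|x-z_j|_\infty\le\ell+1,\ |x-z_k|_\infty\le\ell+1\big).
\]
Summing over $x$ and averaging over $z_2,\dots,z_N$, we obtain
\[
\av T/N\le C\big(nb^{-2}+n^2\ell^6\big)\le Cn/\log^2n .\qedhere
\]
\end{proof}

\end{document}
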